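\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\ZZ{{\mathcal Z}}
\def\Mh{{\mathfrak M_h}}
\def\e{\varepsilon}
\def\s{\sigma}
\def\k{\varkappa}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cartan type estimates]{Cartan type estimates for vector-valued Riesz potentials: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eiderman, Nazarov and Volberg found the sharp bound for the Hausdorff content of the set where the $s$-Riesz transform of $N$ point masses is large. We give a short proof of this bound and of its sharpness, for all $0<s<d$ and all gauge functions. No Calder\'on--Zygmund theory is used. The upper bound comes from Doob's inequality, and the lower bound from the fourth moment of a sum of random signs.
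\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of \cite{ENV}. That theorem determines, up to constant factors, the largest possible Hausdorff content of a level set of the $s$-Riesz transform of $N$ point masses in $\R^d$.

For the Cauchy transform the problem was solved by Anderson and Eiderman \cite{AEi} and by Eiderman \cite{E}, with the help of Menger curvature. Eiderman, Nazarov and Volberg replaced curvature by three tools: a symmetrization inequality, a non-homogeneous $T1$ theorem, and the weak type estimate for maximal singular integrals from \cite{NTV98}. The later proofs of their operator bound that we know of, in \cite{AdE} and \cite[Appendix~A]{JN}, also rely on symmetrization and a theorem of $T1$ type.

We use none of these tools, and we never estimate the norm of a singular integral operator. The only results quoted in the proof of the main theorem are the $5r$-covering lemma and Doob's $L^2$ maximal inequality.

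\section{Definitions and notation}

Throughout, $0<s<d$, and $c,C$ are positive constants depending only on $s$ and $d$. The ball $B(x,r)$ is open. Put $K(z)=z/|z|^{s+1}$. For a complex Borel measure $\nu$ of total variation $\|\nu\|$, let
$$
R_{\nu,\e}(x)=\int_{|y-x|>\e}K(y-x)\,d\nu(y),\qquad
R_{\nu,*}(x)=\sup_{\e>0}|R_{\nu,\e}(x)|,
$$
and let $R_\nu(x)=\lim_{\e\to0}R_{\nu,\e}(x)$ where the limit exists. The level sets are
$$
\ZZ(\nu,P)=\{x:|R_\nu(x)|>P\}\ \subset\ \ZZ^*(\nu,P)=\{x:R_{\nu,*}(x)>P\}.
$$

A \emph{measuring function} is a continuous increasing bijection $h$ of $[0,\infty)$ for which $h(r)/r^d$ is non-increasing. Thus
\begin{equation}\label{doub}
h(\lambda r)\le\lambda^dh(r),\qquad h^{-1}(\lambda t)\ge\lambda^{1/d}h^{-1}(t)\qquad(\lambda\ge1).
\end{equation}
The \emph{Hausdorff content} $M_h(G)$ is the infimum of $\sum h(r_j)$ over all countable coverings of $G$ by balls $B(x_j,r_j)$.

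\section{Function $\Mh(\k,N)$}

For $N\ge2$ and $M>0$ set
$$
A_N(M)=\bigg(\int_{1/N}^1\frac{t\,dt}{h^{-1}(Mt)^{2s}}\bigg)^{1/2}.
$$
This function of $M$ decreases continuously from $\infty$ to $0$. As in \cite{ENV}, $\Mh(\k,N)$ denotes the root $M$ of the equation $\k A_N(M)=1$. By \eqref{doub}, $A_N(\lambda^{d/s}M)\le\lambda^{-1}A_N(M)$ for $\lambda\ge1$. Hence
\begin{equation}\label{scale}
\Mh(\lambda\k,N)\le\lambda^{d/s}\,\Mh(\k,N)\qquad(\lambda\ge1).
\end{equation}

\begin{lemma}\label{le31}
Let $g_M(r)=\min(h(r)/M,1)$ and $a=h^{-1}(2M/N)$. Then
$$
\int_a^\infty\bigg[\frac{g_M(r)}{r^s}\bigg]^2\frac{dr}r\le\frac2s\,A_N(M)^2.
$$
\end{lemma}

\begin{proof}
Write $g_M(r)^2=\int_0^{g_M(r)}2t\,dt$. For any $a\ge0$, Fubini's theorem gives
\begin{equation}\label{fub}
\int_a^\infty\bigg[\frac{g_M(r)}{r^s}\bigg]^2\frac{dr}r
=\frac1s\int_0^1\frac{t\,dt}{\max(a,h^{-1}(Mt))^{2s}}.
\end{equation}
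The part of the last integral over $[1/N,1]$ is at most $A_N(M)^2$. For our $a$, the part over $[0,1/N]$ is at most $a^{-2s}\int_{1/N}^{2/N}t\,dt\le A_N(M)^2$, because $h^{-1}(Mt)\le a$ for $t\le2/N$.
\end{proof}

Taking $a=0$ in \eqref{fub}, we see that $A_\infty(M)$ is finite exactly when
\begin{equation}\label{dini}
\int_0^1\bigg[\frac{h(r)}{r^s}\bigg]^2\frac{dr}r<\infty .
\end{equation}
In that case $\Mh(\k,\infty)$ is defined in the same way, and \eqref{scale} holds for $N=\infty$.

\section{Main results}

The following is Theorem~4.1 of \cite{ENV}, in the numbering of the arXiv version.

\begin{theorem}\label{main}
Let $0<s<d$, $N\ge2$, $P>0$, and let $h$ be a measuring function.

I) Every linear combination $\nu$ of $N$ point masses satisfies
$$
M_h(\ZZ^*(\nu,P))\le C\,\Mh(\|\nu\|/P,N).
$$

II) For every $\eta>0$ there is a positive linear combination $\nu$ of $N$ point masses such that $\|\nu\|=\eta$ and
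$$
M_h(\ZZ(\nu,P))\ge c\,\Mh(\|\nu\|/P,N).
$$
\end{theorem}

For example, $\Mh(\k,N)=\k\sqrt{\ln N}$ when $h(t)=t^s$. With the classical Frostman lemma as one more ingredient, our argument also gives the limiting case \cite[Theorem~4.3]{ENV}.

\begin{theorem}\label{infty}
If \eqref{dini} holds, then $M_h(\ZZ^*(\nu,P))\le C\,\Mh(\|\nu\|/P,\infty)$ for every complex Borel measure $\nu$ and every $P>0$.
\end{theorem}

The results of \cite{ENV} on capacities and on the case $s\ge d$ are not considered here.

Both upper bounds rest on the next estimate. Its growth assumption is made only at the points of $G$, so the measure may be arbitrarily concentrated elsewhere. For this reason no separate weak type inequality is needed.

\begin{theorem}\label{key}
Let $\s$ be a finite positive measure, $G$ a non-empty Borel set, $a>0$, and $g$ a non-decreasing function such that $\s(B(x,r))\le g(r)$ for all $x\in G$ and $r\ge a$. Then
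$$
\int_G\sup_{\e\ge a}|R_{\s,\e}|^2\,d\s\le C\|\s\|\int_a^\infty\bigg[\frac{g(r)}{r^s}\bigg]^2\frac{dr}r .
$$
\end{theorem}

Several ideas in the proofs are borrowed. Mattila and Verdera \cite{MV} associated a dyadic martingale with an antisymmetric kernel. Mas and Tolsa \cite{MT} compared smooth truncations with this martingale, averaged over translated lattices, on Lipschitz graphs. Random lattices for general measures, and the suppression of a kernel near bad points, are due to Nazarov, Treil and Volberg; see \cite{NTV03}, \cite{V}. Lemma~\ref{mart} is an instance of the martingale approximation of Gordin \cite{Go} and McLeish \cite{McL}.

From \cite{ENV} we keep the plan of testing the level set with an auxiliary measure on its normal points. For part II we keep the idea of a random Cantor set in which all but one variable per selected generation is frozen. Our randomization is different: one block jumps to the left or to the right of the others. The field then becomes a sum of random signs, and the variance and characteristic function estimates of \cite{ENV} are not needed.

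Theorem~\ref{key} is proved in Section~5 and the auxiliary measure is chosen in Section~6. Sections~7 and~8 contain the two parts of Theorem~\ref{main}, and Section~9 contains Theorem~\ref{infty}.

\section{Proof of Theorem \ref{key}}

\begin{lemma}\label{mart}
Let $\s$ be a probability measure on $\R^d$. For $0\le k\le n$, let $H_k(x,y)=-H_k(y,x)$ be bounded Borel $\R^d$-valued kernels vanishing for $|x-y|\ge2^{k+2}$, and put $f_k(x)=\int H_k(x,y)\,d\s(y)$. Suppose that for all $x,x'$,
$$
\int|H_k(x,y)|\,d\s(y)\le\theta_k,\qquad|f_k(x)-f_k(x')|\le\theta_k2^{-k}|x-x'|.
$$
Then the sums $F_j=\sum_{k=j}^nf_k$ satisfy
$$
\int\max_{0\le j\le n}|F_j|^2\,d\s\le C\sum_{k=0}^n\theta_k^2.
$$
\end{lemma}

\begin{proof}
Let $\tau$ be uniformly distributed in $[0,2^n)^d$. For $0\le j\le n$, let $E_j$ be the conditional expectation, with respect to $\s$, on the partition into the cubes $\tau+2^j(m+[0,1)^d)$, $m\in\mathbb Z^d$. We write $\|\cdot\|_2$ for the $L^2$ norm with respect to the product of $\s$ and the law of $\tau$.

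If $k\ge j$, the Lipschitz condition gives $|E_jf_k-f_k|\le\sqrt d\,2^{j-k}\theta_k$.

If $k<j$, let $S$ be the set of points within distance $2^{k+2}$ of the boundary of their cube of side $2^j$. For each such cube $Q$, antisymmetry gives
$$
\bigg|\int_Qf_k\,d\s\bigg|=\bigg|\int_Q\int_{\R^d\setminus Q}H_k(x,y)\,d\s(y)\,d\s(x)\bigg|\le\theta_k\,\s(Q\cap S).
$$
Thus $|E_jf_k|\le\theta_kE_j\mathbf 1_S$. A fixed point lies in $S$ with probability at most $C2^{k-j}$, so $\|E_jf_k\|_2\le\theta_k\|\mathbf 1_S\|_2\le C2^{(k-j)/2}\theta_k$.

Therefore the errors
$$
u_j:=E_jF_0-F_j=\sum_{k<j}E_jf_k+\sum_{k\ge j}(E_jf_k-f_k)
$$
satisfy $\|u_j\|_2\le C\sum_k2^{-|j-k|/2}\theta_k$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{err}
\sum_j\|u_j\|_2^2\le C\sum_k\theta_k^2.
\end{equation}

For each $\tau$, the sequence $E_nF_0,\dots,E_0F_0$ is a martingale. Its first term is $f_n+u_n$, and its differences are $f_j+u_j-u_{j+1}$. Doob's inequality, orthogonality and \eqref{err} yield
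$$
\big\|\max_j|E_jF_0|\big\|_2^2\le4\|E_0F_0\|_2^2\le C\sum_j\big(\|f_j\|_2^2+\|u_j\|_2^2\big)\le C\sum_k\theta_k^2 .
$$
Finally, $\max_j|F_j|^2\le2\max_j|E_jF_0|^2+2\sum_j|u_j|^2$, and we use \eqref{err} once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By homogeneity we may take $a=1$ and $\|\s\|=1$. Put $\theta_k=2^{-ks}g(2^{k+4})$ for $k\ge0$. Since $g$ is non-decreasing,
$$
\sum_{k\ge0}\theta_k^2\le C\int_1^\infty\bigg[\frac{g(r)}{r^s}\bigg]^2\frac{dr}r .
$$
Let $\phi(t)=\min(1,(2-t)_+)$, and define
\begin{gather*}
K_k(z)=K(z)\big[\phi(2^{-k-1}|z|)-\phi(2^{-k}|z|)\big],\qquad
\chi_k(x)=\phi\big(2^{-k-2}\dist(x,G)\big),\\
H_k(x,y)=\chi_k(x)\chi_k(y)K_k(y-x).
\end{gather*}
The kernel $H_k$ is antisymmetric and vanishes unless $2^k<|x-y|<2^{k+2}$. It is bounded by $2^{-ks}$ and is Lipschitz in $x$ with constant $C2^{-k(s+1)}$.

For \emph{every} $x$, the function $H_k(x,\cdot)$ vanishes outside a set of $\s$-measure at most $g(2^{k+4})$. Indeed, either $\chi_k(x)=0$, or some $x^*\in G$ satisfies $|x-x^*|<2^{k+3}$, and then $H_k(x,\cdot)$ vanishes outside $B(x^*,2^{k+4})$. So Lemma~\ref{mart} applies for each $n$, with $C\theta_k$ in place of $\theta_k$.

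If $x\in G$, then $H_k(x,y)=K_k(y-x)$ for all $y$, and the sum telescopes:
$$
F_j(x)=\int K(y-x)\big[\phi(2^{-n-1}|y-x|)-\phi(2^{-j}|y-x|)\big]\,d\s(y).
$$
Let $2^j\le\e<2^{j+1}$ with $j\le n$. The bracket differs from $\mathbf 1_{|y-x|>\e}$ only where $2^j<|y-x|<2^{j+1}$ or $|y-x|>2^{n+1}$. Hence $|R_{\s,\e}(x)-F_j(x)|\le\theta_j+2^{-ns}$. For $\e\ge2^{n+1}$ we simply have $|R_{\s,\e}(x)|\le2^{-ns}$. Thus
$$
\sup_{\e\ge1}|R_{\s,\e}|\le\max_{j\le n}|F_j|+\max_{j\le n}\theta_j+2^{-ns}\quad\text{on }G.
$$
Square, integrate, apply Lemma~\ref{mart}, and let $n\to\infty$.
\end{proof}

\begin{corollary}\label{two}
Let $\nu$ be a complex measure with $\|\nu\|=1$, and let $\mu$ be a probability measure concentrated on a Borel set $G$. Suppose that $a>0$, $g$ is non-decreasing, and $(\mu+|\nu|)(B(x,r))\le g(r)$ for $x\in G$, $r\ge a$. Then
$$
\int\sup_{\e\ge a}|R_{\nu,\e}|^2\,d\mu\le C\int_a^\infty\bigg[\frac{g(r)}{r^s}\bigg]^2\frac{dr}r .
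$$
\end{corollary}

\begin{proof}
Add $\mu$ to each of the four Jordan components of $\nu$. This gives $\nu=\s_1-\s_2+i(\s_3-\s_4)$ with $\mu\le\s_l\le\mu+|\nu|$. Apply Theorem~\ref{key} to each $\s_l$, and use $\mu\le\s_l$ on the left-hand side.
\end{proof}

\section{Construction of the auxiliary measure}

Fix $M>0$. Call $x$ \emph{normal} for a finite positive measure $\s$ if $\s(B(x,r))\le h(r)/M$ for all $r>0$. We need the classical estimate of Cartan type
\begin{equation}\label{cartan}
M_h(\{x:x\text{ is not normal for }\s\})\le5^dM\|\s\|.
\end{equation}
To see it, note that the balls with $h(r)<M\s(B(x,r))$ have bounded radii. By the $5r$-covering lemma, there is a disjoint sequence $B(z_j,r_j)$ of them such that the balls $B(z_j,5r_j)$ cover them all. Then $\sum h(5r_j)\le5^d\sum h(r_j)\le5^dM\|\s\|$.

\begin{lemma}\label{greedy}
Let $\|\nu\|=1$ and $M_h(F)>2\cdot5^dM$. There are points $x_1,\dots,x_N\in F$ such that, with $\mu=\frac1N\sum_m\delta_{x_m}$,
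$$
(\mu+|\nu|)(B)\le\frac1N+\frac{2^dh(r)}M
$$
for every ball $B$ of radius $r$ that contains one of these points.
\end{lemma}

\begin{proof}
Choose the points one at a time, taking $x_m\in F$ normal for $\s_m=|\nu|+\frac1N\sum_{l<m}\delta_{x_l}$. This is possible by \eqref{cartan}, since $\|\s_m\|\le2$. If $x_m$ is the last of the points that lies in $B$, then
$$
(\mu+|\nu|)(B)\le\frac1N+\s_m(B(x_m,2r))\le\frac1N+\frac{h(2r)}M,
$$
and \eqref{doub} finishes the proof.
\end{proof}

\section{Proof of the first part of Theorem \ref{main}}

We may assume that $\|\nu\|=1$. Put $C_0=2\cdot5^d+2^{d+1}$. We shall find $C_1\ge1$, depending only on $s$ and $d$, such that for all $M>0$,
\begin{equation}\label{impl}
M_h(\ZZ^*(\nu,P))>C_0M\quad\Longrightarrow\quad P<C_1A_N(M).
\end{equation}
This suffices. For $M=\Mh(C_1/P,N)$ the right-hand inequality fails, so the content is at most $C_0M$, and \eqref{scale} completes the proof.

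Assume the left-hand inequality in \eqref{impl}, and let $a=h^{-1}(2M/N)$. Remove from $\ZZ^*(\nu,P)$ the balls of radius $2a$ centered at the atoms of $\nu$. Their union has content at most $Nh(2a)\le2^{d+1}M$, so Lemma~\ref{greedy} applies to the remaining set $F$. Let $\mu$ be the resulting measure and $G=\{x_1,\dots,x_N\}$. Since $1/N\le h(r)/M$ for $r\ge a$, and $\|\mu+|\nu|\|=2$, we have
$$
(\mu+|\nu|)(B(x,r))\le2^{d+1}g_M(r),\qquad x\in G,\ r\ge a.
$$
No atom of $\nu$ is within distance $a$ of $G$, so $\sup_{\e\ge a}|R_{\nu,\e}|=R_{\nu,*}>P$ on $G$. Corollary~\ref{two} and Lemma~\ref{le31} now give
$$
P^2<\int\sup_{\e\ge a}|R_{\nu,\e}|^2\,d\mu\le CA_N(M)^2,
$$
which proves \eqref{impl}.\hfill$\square$

\section{Proof of the second part of Theorem \ref{main}}

For each $M>0$ we shall construct a probability measure $\nu$ with at most $N$ atoms such that
\begin{equation}\label{low}
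M_h\big(\ZZ(\nu,c_1A_N(M))\big)\ge cM,
\end{equation}
where $c_1\in(0,1]$ depends only on $s$ and $d$. Taking $M=\Mh(c_1\eta/P,N)$ and using \eqref{scale}, we then obtain part II for the measure $\eta\nu$.

\medskip\noindent{\bf The scales.}
Fix an odd integer $L=L(s,d)\ge5$ with $5^sL^{s-d}\le\frac12$, and put $q=L^d$. Define $n\ge0$ by $q^n\le N<q^{n+1}$, and set
$$
\ell_j=h^{-1}(Mq^{-j-1}),\qquad\theta_j=q^{-j}\ell_j^{-s},\qquad0\le j\le n.
$$
By \eqref{doub}, $\ell_j\le\ell_{j-1}/L$. Call $j$ \emph{free} if $j=0$ or $5\ell_j\le\ell_{j-1}/L$. If $j$ is not free, then $\theta_j\le5^sL^{s-d}\theta_{j-1}\le\theta_{j-1}/2$. So the non-free indices contribute at most a quarter of $\sum\theta_j^2$, and
\begin{equation}\label{free}
A_N(M)^2\le\sum_{j=0}^n\int_{q^{-j-1}}^{q^{-j}}\frac{t\,dt}{\ell_j^{2s}}\le\sum_{j=0}^n\theta_j^2\le\frac43\,\Theta^2,
\qquad\Theta^2:=\sum_{j\text{ free}}\theta_j^2 .
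\end{equation}

\medskip\noindent{\bf The cubes.}
All cubes have sides parallel to the axes, and $e_1$ is the first coordinate vector. Generation $0$ is a single cube of side $\ell_0$. Given a cube $Q$ of generation $j<n$ and a sign $\xi_Q=\pm1$, we do the following.
\begin{enumerate}
\item Divide $Q$ into $q$ equal cubic \emph{cells}.
\item If $j$ is free, translate the central cell by $2\xi_Q\ell_je_1$.
\item Put in each cell the concentric cube of side $\ell_{j+1}$. These cubes belong to generation $j+1$.
\end{enumerate}
For each cube $Q$ of generation $n$, put the mass $q^{-n}$ at its center, and translate this mass by $2\xi_Q\ell_ne_1$ if $n$ is free. These $q^n$ masses form $\nu$. Let $\mu$ be normalized Lebesgue measure on the union of the cubes of generation $n$.

Write $\widehat Q$ for the concentric dilate $5Q$ if the generation of $Q$ is free, and for $Q$ itself otherwise. The cells of $Q$ do not overlap and lie in $\widehat Q$. By the definition of a free index, $\widehat Q$ lies in the cell in which $Q$ was placed. By induction, the cubes of one generation do not overlap, and all cubes and masses descending from $Q$ lie in $\widehat Q$.

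For any choice of signs and any ball $B$ of radius $r$,
\begin{equation}\label{frost}
\mu(B)\le Ch(r)/M.
\end{equation}
Indeed, if $\ell_{j+1}<r\le\ell_j$, then $B$ meets at most $C$ of the sets $\widehat Q$ of generation $j$, so $\mu(B)\le Cq^{-j}=Cq^2h(\ell_{j+1})/M$. If $r>\ell_0$, then $\mu(B)\le1=qh(\ell_0)/M$. If $r\le\ell_n$, then $\mu(B)\le Cq^{-n}(r/\ell_n)^d\le Cqh(r)/M$ by \eqref{doub}.

It follows that $M_h(E)\ge cM\mu(E)$ for every Borel set $E$. So it remains to choose the signs in such a way that
\begin{equation}\label{goal}
\mu\big(\ZZ(\nu,c_1A_N(M))\big)\ge\tfrac1{24}.
\end{equation}

\medskip\noindent{\bf The signs.}
Label the cubes of generation $j$ by words of length $j$ in $q$ letters, which record the successive cells. Attach independent uniform signs to the labels. Independently of the signs, choose a uniformly distributed word $w$ of length $n$ and a uniformly distributed vector $u\in(-\ell_n/2,\ell_n/2)^d$. Let $Q_0,\dots,Q_n$ be the cubes labelled by the initial segments of $w$, and let $x$ be the center of $Q_n$ plus $u$. Given the signs, $x$ has distribution $\mu$. In particular, it is almost surely not an atom of $\nu$.

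Let $J$ be the set of free $j$ such that either $j=n$, or $Q_{j+1}$ does not come from the central cell of $Q_j$. This set depends only on $w$, and each free index is missing from it with probability at most $1/q<1/4$. By Markov's inequality,
\begin{equation}\label{half}
\sum_{j\in J}\theta_j^2\ge\tfrac12\Theta^2\quad\text{with probability at least }\tfrac12.
\end{equation}

Fix a word $w$ satisfying \eqref{half}, the vector $u$, and all signs except $\xi_j:=\xi_{Q_j}$, $j\in J$. These remaining signs move neither $x$ nor any of $Q_0,\dots,Q_n$. The sign $\xi_j$ moves only the masses descending from the central cell of $Q_j$, or the single mass of $Q_n$ if $j=n$. These groups of masses are disjoint for different $j\in J$. Hence the first coordinate of $R_\nu(x)$ has the form
$$
X=b+\sum_{j\in J}b_j\xi_j,
$$
where $2b_j$ is the contribution of the $j$th group for $\xi_j=1$ minus its contribution for $\xi_j=-1$.

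For $j\in J$ we have $x\in Q_j$, while the $j$th group lies in $Q_j+2\xi_j\ell_je_1$ and has mass at least $q^{-j-1}$. Each point $y$ of this group satisfies
$$
\xi_j(y_1-x_1)\ge\ell_j,\qquad|y-x|\le(2+\sqrt d)\ell_j .
$$
So the group contributes at least $c\theta_j$ when $\xi_j=1$, and at most $-c\theta_j$ when $\xi_j=-1$. Thus $b_j\ge c\theta_j$. Averaging over the remaining signs and using \eqref{free} and \eqref{half}, we get
$$
\mathbb EX^2=b^2+\sum_{j\in J}b_j^2\ge cA_N(M)^2,\qquad\mathbb EX^4\le3(\mathbb EX^2)^2,
$$
the second inequality by direct expansion.

We conclude by the Paley--Zygmund argument. The event $\Omega=\{X^2>\frac12\mathbb EX^2\}$ satisfies
$$
\tfrac12\mathbb EX^2\le\mathbb E(X^2\mathbf 1_\Omega)\le\sqrt{3\,\mathbb P(\Omega)}\;\mathbb EX^2,
$$
so $\mathbb P(\Omega)\ge\frac1{12}$. Together with \eqref{half}, this shows that $|R_\nu(x)|>c_1A_N(M)$ with total probability at least $\frac1{24}$. By Fubini's theorem, some choice of signs satisfies \eqref{goal}. This proves \eqref{low}.\hfill$\square$

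\begin{remark}
One can arrange that $\nu$ has exactly $N$ distinct atoms. Take a compact subset $E$ of the level set in \eqref{goal} that avoids the atoms and has $\mu(E)\ge\frac1{25}$. If one atom is split into $N-q^n+1$ sufficiently close ones, $E$ stays inside the level set.
\end{remark}

\section{Proof of Theorem \ref{infty}}

Here we use Frostman's lemma in the following form \cite[Chapter~II]{Ca}: if $G$ is a Borel set with $M_h(G)>M$, then $G$ carries a probability measure $\mu$ with $\mu(B(x,r))\le Ch(r)/M$ for all $x$ and $r$.

Let $\|\nu\|=1$ and $M_h(\ZZ^*(\nu,P))>(5^d+1)M$. The points of $\ZZ^*(\nu,P)$ that are normal for $|\nu|$ form a Borel set $G$, and $M_h(G)>M$ by \eqref{cartan}. With $\mu$ as above, $(\mu+|\nu|)(B(x,r))\le Cg_M(r)$ for all $x\in G$ and $r>0$. Letting $a\to0$ in Corollary~\ref{two} and using \eqref{fub}, we obtain
$$
P^2<\int R_{\nu,*}^2\,d\mu\le CA_\infty(M)^2.
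$$
This is \eqref{impl} with $N=\infty$, and the theorem follows as in Section~7.\hfill$\square$

\end{document}
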